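\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Id}{Id}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
A finite unit norm tight frame is an $n\times r$ matrix whose columns are unit vectors and whose rows are orthogonal and of equal length.
The algebraic matroid of the variety of these frames records which entries can be prescribed generically.
Bernstein, Farnsworth, and Rodriguez proved that the entries outside a basis of this matroid form a connected bipartite graph, and that for $n=3$ every connected graph of the right size arises in this way.
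Their proof of the converse lists seven graphs by computer and checks a symbolic rank for each.
We give a short proof of the whole theorem that uses no computer and no list of graphs.
It evaluates the Jacobian at one frame with exactly three zero entries, placed so that the other unknown entries form a spanning tree.
\end{abstract}

\title[Bases of the funtf variety]{Bases of the finite unit norm tight frame (funtf) variety from a frame with three zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $W$ be a real $n\times r$ matrix with columns $w_1,\dots,w_r$.
One calls $W$ a \emph{finite unit norm tight frame}, or \emph{funtf}, when every $w_j$ has length one and $WW^T=\frac rn\Id_n$.
The complex solutions of the same equations make up the \emph{funtf variety}
\begin{equation}\label{eq:variety}
X_{n,r}=\Big\{W\in\CC^{n\times r}: WW^T=\frac rn\Id_n,\ \ w_j^Tw_j=1\text{ for all }j\Big\}.
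\end{equation}
Bernstein, Farnsworth, and Rodriguez \cite[Theorem~4.2]{BFR} showed that a connectivity condition holds for every basis of the algebraic matroid of $X_{n,r}$, and that it characterizes the bases when $n=3$.
We reprove their theorem in full, by a short argument that can be checked by hand.

The rest of this introduction reviews earlier work and compares it with ours.
Section~\ref{sec:matroids} recalls the definitions from matroid theory, and Section~\ref{sec:graphs} fixes notation for the frame equations and for the graph of unknown entries.
Section~\ref{sec:bases} states and proves the theorem (Theorem~\ref{thm:main}).

\subsection{The local geometry of frame varieties}
Dykema and Strawn \cite{DS} studied the manifold structure and the dimension of spaces of funtfs.
Strawn \cite{Strawn} described their nonsingular points, tangent spaces, and local parameterizations.
Irreducibility was established by Cahill, Mixon, and Strawn \cite{CMS}.

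For matrices with orthonormal rows, Curtis and Shader \cite{CS} introduced the \emph{strong inner product property}.
This is a linear condition on a symmetric matrix, which guarantees that the zero entries of a given matrix can be perturbed freely without losing orthonormality.
The linear system \eqref{eq:multipliers} below is a test of the same kind, with additional multipliers for the column norms.

\subsection{Completion of finite unit norm tight frames}
The completion problem asks whether a partially known matrix can be filled in to a funtf.
In \cite{BFR}, the unknown entries are regarded as the edges of a bipartite graph, and the Jacobian of the frame equations is related to the incidence matrix of that graph.
For $n=3$, the graph of interest is a spanning tree together with three more edges.
The authors pass to its $2$-core, find the seven possible cores with \texttt{nauty}, and verify the rank of a symbolic matrix for each core in Mathematica.
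We know of no other proof of the case $n=3$.

The closest work in method is that of Li \cite{Li}.
It determines the generic dimension of the set of completions when $n\ge4$, $r\ge\binom{n+1}2-1$, and each incomplete column has exactly two unknown entries.
Li separates the off-diagonal equations of $WW^T=\frac rn\Id_n$ from the diagonal ones, and treats the former using columns with a prescribed zero coordinate and the latter using a spanning tree.
Suitable frames are obtained there from matroid partition, Hall's theorem, and a submersion argument.

Our proof shares the graph and the spanning tree with \cite{BFR}, and the separation of the equations by means of zero entries with \cite{Li}.
What we add is that for $n=3$ a single frame for each $r$ suffices.
The tree can always be chosen so that the three remaining edges form one fixed pattern (Proposition~\ref{prop:tree}), and there is an explicit funtf whose zeros form exactly that pattern (Proposition~\ref{prop:frame}).
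At this frame the Jacobian is block triangular, and it is invertible for every connected graph by the same few lines of algebra.

\section{Background on algebraic matroids}\label{sec:matroids}

We use the terminology of \cite[Section~2]{BFR}.
For a finite set $N$ and a subset $E\subseteq N$, write $\pi_E:\CC^N\to\CC^E$ for the coordinate projection.

\begin{defn}
Let $X\subseteq\CC^N$ be an irreducible variety.
A set $E\subseteq N$ is \emph{independent} if no nonzero polynomial vanishes on $\pi_E(X)$, and \emph{spanning} if $\dim\pi_E(X)=\dim X$.
A set with both properties is a \emph{basis} of $X$.
\end{defn}

If $E$ is independent, then $\pi_E(X)$ is Zariski dense in $\CC^E$ and so has dimension $|E|$.
Hence a set of cardinality $\dim X$ is a basis exactly when it is independent.

\section{From the frame equations to bipartite graphs}\label{sec:graphs}

Write $[n]=\{1,\dots,n\}$.
In the coordinates $x_{ij}$, with $(i,j)\in[n]\times[r]$, the variety \eqref{eq:variety} is the zero set of
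\[
f_{ab}=\sum_{j=1}^r x_{aj}x_{bj}-\frac rn(\Id_n)_{ab}\quad(a,b\in[n]),
\qquad
g_j=\sum_{i=1}^n x_{ij}^2-1\quad(j\in[r]).
\]
We have $f_{ab}=f_{ba}$ and $\sum_i f_{ii}=\sum_j g_j$.
In particular, omitting $f_{11}$ does not change the zero set.

We quote one result about frames.
It ensures that the matroid is defined and gives the size of its bases.

\begin{thm}[\cite{DS,Strawn,CMS}, as collected in {\cite[Theorem~3.3]{BFR}}]\label{thm:dim}
If $r\ge n+2>4$, then $X_{n,r}$ is irreducible of dimension $nr-\binom{n+1}2-r+1$.
\end{thm}

Think of $E\subseteq[n]\times[r]$ as the set of known entries.
Following \cite{BFR}, let $G_E$ be the bipartite graph whose vertices are the $n$ rows and the $r$ columns, and in which row $i$ is joined to column $j$ when $(i,j)\notin E$.
Permutations of the rows and of the columns map $X_{n,r}$ to itself, so they carry bases to bases.

\section{The bases of the finite unit norm tight frame variety}\label{sec:bases}

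We first prove the theorem, and then supply the tree and the frame that its proof calls for.

\subsection{Connectivity of the graph of unknown entries}
For $n=3$, the argument is organized around the three positions
\[
Z=\{(1,1),\,(1,2),\,(2,3)\}.
\]

\begin{example}
Let $r=5$ and $E=\{(1,3),(2,4),(2,5),(3,2),(3,5)\}$.
On the left below, the entries in $E$ are dots, those in $Z$ are marked $z$, and the rest are marked $t$.
\[
\begin{pmatrix}
z&z&\cdot&t&t\\
t&t&z&\cdot&\cdot\\
t&\cdot&t&t&\cdot
\end{pmatrix}
\qquad\qquad
\frac1{\sqrt{12}}
\begin{pmatrix}
0&0&\sqrt{10}&\sqrt5&\sqrt5\\
2&-2&0&\sqrt6&-\sqrt6\\
\sqrt8&\sqrt8&\sqrt2&-1&-1
\end{pmatrix}
\]
The entries marked $t$ form a spanning tree of $G_E$.
On the right is a funtf whose zeros are exactly the entries in $Z$.
\end{example}

\begin{thm}[{\cite[Theorem~4.2]{BFR}}]\label{thm:main}
Let $r\ge n+2>4$, and let $E\subseteq[n]\times[r]$ satisfy $|E|=nr-\binom{n+1}2-r+1$.
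If $E$ is a basis of $X_{n,r}$, then $G_E$ is connected.
If $n=3$ and $G_E$ is connected, then $E$ is a basis of $X_{3,r}$.
\end{thm}

\begin{proof}
Suppose that $G_E$ is disconnected, and let $R$ and $C$ be the sets of rows and columns in one component.
The polynomial
\[
\sum_{i\in R}f_{ii}-\sum_{j\in C}g_j
=\sum_{i\in R,\ j\notin C}x_{ij}^2-\sum_{i\notin R,\ j\in C}x_{ij}^2+|C|-\frac rn|R|
\]
vanishes on $X_{n,r}$.
Its variables are indexed by the edges of the complete bipartite graph $K_{n,r}$ that have exactly one end in the component.
There is at least one such edge, because $K_{n,r}$ is connected.
None of them is an edge of $G_E$, so they all belong to $E$.
Thus a nonzero polynomial vanishes on $\pi_E(X_{n,r})$, and $E$ is not a basis.

Now let $n=3$ and let $G_E$ be connected.
Since $|E|=2r-5$, the graph $G_E$ has $r+5$ edges.
By Proposition~\ref{prop:tree} below, we may permute the rows and columns so that its edge set is the disjoint union of $Z$ and a spanning tree $T$.
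By Proposition~\ref{prop:frame} below, there is a real funtf
\begin{equation}\label{eq:frame}
W=(w_{ij})=
\begin{pmatrix}
0&0&\delta&*&\cdots&*\\
\beta&-\beta&0&*&\cdots&*\\
\alpha&\alpha&\gamma&*&\cdots&*
\end{pmatrix}
\end{equation}
in which every entry outside $Z$ is nonzero.

Consider the $r+5$ polynomials $f_{12},f_{13},f_{22},f_{23},f_{33},g_1,\dots,g_r$, whose zero set is $X_{3,r}$.
Let $J$ be their Jacobian matrix at $W$ with respect to the $r+5$ variables indexed by the edges of $G_E$.
We claim that $J$ is invertible.
A linear combination of these polynomials can be written as $\sum_{a,b}s_{ab}f_{ab}-\sum_j\lambda_jg_j$, where $S=(s_{ab})$ is symmetric and $s_{11}=0$.
Its derivative in $x_{ij}$ at $W$ is $2\big((Sw_j)_i-\lambda_jw_{ij}\big)$.
So the claim is that $S=0$ and $\lambda=0$ whenever
\begin{equation}\label{eq:multipliers}
(Sw_j)_i=\lambda_jw_{ij}\qquad\text{for every edge $(i,j)$ of $G_E$.}
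\end{equation}
On the three edges of $Z$ the right side is zero, and \eqref{eq:multipliers} reads
\[
\beta s_{12}+\alpha s_{13}=0,\qquad
-\beta s_{12}+\alpha s_{13}=0,\qquad
\delta s_{12}+\gamma s_{23}=0.
\]
Hence $S$ is diagonal.
On an edge $(i,j)$ of $T$ we have $w_{ij}\ne0$, so \eqref{eq:multipliers} now gives $s_{ii}=\lambda_j$.
Since $T$ is a spanning tree, all the $s_{ii}$ and $\lambda_j$ are equal to $s_{11}=0$.
This proves the claim.

By the implicit function theorem, every point in some open neighborhood of $\pi_E(W)$ in $\RR^E$ can be completed to a funtf.
A polynomial that vanishes on a nonempty open subset of $\RR^E$ is zero, so $E$ is independent.
As $|E|=\dim X_{3,r}$ by Theorem~\ref{thm:dim}, the set $E$ is a basis.
\end{proof}

\subsection{A spanning tree and a frame with three zeros}

\begin{prop}\label{prop:tree}
Let $G$ be a connected bipartite graph with $3$ row vertices, $r$ column vertices, and $r+5$ edges.
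After a permutation of the rows and of the columns, the edge set of $G$ is the disjoint union of $Z$ and a spanning tree.
\end{prop}

\begin{proof}
A spanning tree of $G$ has $r+2$ edges.
We therefore reach one by three times choosing a cycle in the current graph and deleting one of its edges.
Note that a cycle contains at least two columns, and joins each of its columns to two different rows.

From the first cycle, delete any edge $(a,p)$.
The second cycle contains a column $q\ne p$, and one of its two edges at $q$ is $(b,q)$ with $b\ne a$.
Delete that edge.
The columns $p$ and $q$ now have at most one common neighbor, since rows $a$ and $b$ are excluded.
So $p$ and $q$ cannot be the only columns of the third cycle, which thus contains a column $m\notin\{p,q\}$.
As there are only three rows, one of its two edges at $m$ goes to $a$ or to $b$.
Delete that edge.

The deleted edges lie in three different columns, with two in one row and the third in another.
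Up to permutations, they form $Z$.
\end{proof}

The frame consists of three equiangular unit vectors, together with equally spaced lines in the plane orthogonal to their sum.
The tightness of equally spaced lines in a plane is standard; see for example \cite{GKK}.

\begin{prop}\label{prop:frame}
For every $r\ge5$, there is a real $3\times r$ funtf of the form \eqref{eq:frame} in which every entry outside $Z$ is nonzero.
\end{prop}

\begin{proof}
Let $\one=(1,1,1)^T$.
The matrix $\Id_3-\frac23\one\one^T$ is orthogonal and has no zero entry, so appending its columns turns a solution for $r$ into a solution for $r+3$.
We may thus assume that $5\le r\le7$.
Then $c=(r-3)/6$ lies strictly between $0$ and $1$.
Set
\[
\alpha=\sqrt{\frac{1+c}2},\qquad
\beta=\sqrt{\frac{1-c}2},\qquad
\gamma=\frac c\alpha,\qquad
\delta=\sqrt{1-\gamma^2}.
\]
These numbers are real and positive, because $c^2<c<\alpha^2$.
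Let $U$ be the matrix formed by the first three columns of \eqref{eq:frame}.
These columns are unit vectors with pairwise inner products $c$, so $U^TU=(1-c)\Id_3+c\one\one^T$.
This matrix has the eigenvalue $1+2c$, with eigenvector $\one$, and the double eigenvalue $1-c$.
The symmetric matrix $UU^T$ has the same eigenvalues.
It therefore acts as $1+2c$ on
\[
v=U\one=(\delta,\,0,\,2\alpha+\gamma)^T
\]
and as $1-c$ on the plane $v^\perp$.

Let $w_4,\dots,w_r$ be the unit vectors in $v^\perp$ at angles $\phi_j=\theta+\pi j/(r-3)$ in a fixed orthonormal basis of that plane.
In this basis,
\[
w_jw_j^T=\frac12\Id_2+\frac12\begin{pmatrix}\cos2\phi_j&\sin2\phi_j\\ \sin2\phi_j&-\cos2\phi_j\end{pmatrix}.
\]
The $r-3\ge2$ angles $2\phi_j$ are equally spaced around the circle, so the trigonometric terms sum to zero.
Hence $\sum_{j\ge4}w_jw_j^T$ acts as $(r-3)/2=3c$ on $v^\perp$, and it annihilates $v$.
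Adding $UU^T$ gives $WW^T=(1+2c)\Id_3=\frac r3\Id_3$, so $W$ is a funtf for every $\theta$.

Finally, $v$ does not lie on a coordinate axis, so $v^\perp$ meets each coordinate plane in just a line.
For all but finitely many $\theta\in[0,2\pi)$, the vectors $w_4,\dots,w_r$ avoid these three lines and so have no zero entry.
\end{proof}

\begin{remark}
The restriction to $n=3$ in the second half of Theorem~\ref{thm:main} is necessary.
For every $n\ge4$, \cite[Example~4.4]{BFR} gives a set $E$ of the right cardinality that is not a basis although $G_E$ is connected.
\end{remark}

\end{document}
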